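\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newcommand{\FF}{\mathbb{F}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the $2$-connectivity theorem for Markoff graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Markoff graph $G_{p,k}$ records the action of the three Vieta involutions on the solutions in $\FF_p$ of
\[
x_1^2+x_2^2+x_3^2=x_1x_2x_3+k.
\]
Ma, Yang, and Yang proved that, for primes $p\geq5$ and $k\neq4$, all its components with three or more vertices are $2$-connected. Their proof passes to a quotient graph, constructs two flows there, and analyzes how quotient bridges lift.

We give a short, self-contained proof that takes place in the graph itself. It needs one lemma: on a set invariant under two Vieta involutions, each of the two moving coordinates sums to zero. Applied to one side of a bridge, the lemma forces two coordinates of the endpoints to vanish. The proof is valid over every finite field of odd characteristic.
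\end{abstract}

\maketitle

\section{Introduction}

The \emph{Markoff equation}
\[
x_1^2+x_2^2+x_3^2=3x_1x_2x_3
\]
goes back to Markoff's work \cite{Markoff} on the minima of quadratic forms. It is quadratic in each variable, so one solution produces another when a coordinate is exchanged for the second root. Markoff showed that such exchanges lead from $(1,1,1)$ to all solutions in positive integers.

Modulo a prime $p\geq5$, the coefficient $3$ can be scaled away. The three exchanges then become the \emph{Vieta involutions}
\begin{equation}\label{eq:vieta}
\begin{aligned}
m_1(x)&\coloneqq(x_2x_3-x_1,\,x_2,\,x_3),\\
m_2(x)&\coloneqq(x_1,\,x_1x_3-x_2,\,x_3),\\
m_3(x)&\coloneqq(x_1,\,x_2,\,x_1x_2-x_3).
\end{aligned}
\end{equation}
Joining each nonzero solution $x\in\FF_p^3$ of $x_1^2+x_2^2+x_3^2=x_1x_2x_3$ to $m_1(x)$, $m_2(x)$ and $m_3(x)$ gives the \emph{Markoff graph} $G_p$, which Baragar \cite{Baragar} conjectured to be connected.

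For large $p$, the conjecture follows from the giant component theorem of Bourgain, Gamburd, and Sarnak \cite{BGS} and from Chen's theorem \cite{Chen} that $p$ divides the order of each component. Martin \cite{Martin1} found an elementary proof of the latter. Eddy, Fuchs, Litman, Martin, and Tripeny \cite{Eddy} made the threshold explicit, and Brown \cite{Brown} checked the primes below $10^6$. A recent preprint of Jabara \cite{Jabara} presents a computer-assisted proof for all $p\geq5$.

Prompted by the question of Bourgain, Gamburd, and Sarnak whether the graphs $G_p$ are expanders, Ma, Yang, and Yang \cite{MYY} studied their vertex connectivity. A graph is \emph{$2$-connected} if it is connected, has three or more vertices, and has no cut vertex.

\begin{theorem}[Ma--Yang--Yang]\label{thm:markoff}
For each prime $p\geq5$, all components of $G_p$ are $2$-connected, and there is a cycle through each edge of $G_p$ that is not a loop.
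\end{theorem}

Thus $G_p$ is $2$-connected at every prime for which Baragar's conjecture holds. As observed in \cite{MYY}, one cannot replace $2$ by $3$ when $p\geq7$, since some vertex then has only two neighbors other than itself.

\medskip

Their main theorem concerns the \emph{generalized Markoff equation}
\begin{equation}\label{eq:general}
x_1^2+x_2^2+x_3^2=x_1x_2x_3+k,
\end{equation}
and the purpose of this note is to give a simpler proof of it. Since it costs nothing, we work over $\FF_q$, where $q$ is a power of an odd prime $p$. For $k\in\FF_q$, write $X_{q,k}$ for the set of solutions of \eqref{eq:general} in $\FF_q^3$. The \emph{generalized Markoff graph} $G_{q,k}$ has vertex set $X_{q,k}$ and edges $\{x,m_i(x)\}$. Two distinct adjacent vertices differ in exactly one coordinate, which determines $i$, so there are no parallel edges between them. Following \cite{MYY}, we call a vertex \emph{axial} if it has at most one nonzero coordinate. The case $q=p\geq5$ of the next statement is \cite[Theorem~1.3]{MYY}.

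\begin{theorem}\label{thm:main}
Let $q$ be an odd prime power, let $k\in\FF_q\setminus\{4\}$, and let $C$ be a connected component of $G_{q,k}$.
\begin{enumerate}
\item If some vertex of $C$ is axial, then, up to a permutation of the coordinates, $V(C)=\{(t,0,0),(-t,0,0)\}$ for some $t\in\FF_q$ with $t^2=k$.
\item Otherwise, $C$ is $2$-connected, and there is a cycle through each edge of $C$ that is not a loop.
\end{enumerate}
\end{theorem}

Two comments are in order. First, Theorem~\ref{thm:markoff} is the case $q=p$, $k=0$, in which only the origin is axial. Second, the value $k=4$ has to be excluded. In the example given in \cite{MYY}, with $p\geq5$, the vertex $(2,1,1)$ of $G_{p,4}$ is fixed by $m_2$ and $m_3$ but not by $m_1$, so its $m_1$-edge is on no cycle.

\medskip

The substance of Theorem~\ref{thm:main} is the absence of \emph{bridges}, that is, of non-loop edges lying on no cycle. The proof in \cite{MYY}, the only earlier one we know, takes eleven lemmas. It forms the quotient by the double sign changes, constrains the bridges of the quotient with two flows given by rational functions, and determines which sign changes are realized by paths above each side of such a bridge. The proof below uses no quotient, lifting or flow. It adds up one coordinate over one side of a bridge in two ways.

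Several ingredients have precedents. Summation over a side of a bridge is the mechanism behind the flow arguments of \cite{MYY}, and we explain the link with their second flow at the end of Section~\ref{sec:bridges}. Summing a function over a set permuted by the Vieta involutions is the method of Martin \cite{Martin1}, who also studied polynomial sums over orbits with one coordinate held fixed \cite[Section~3]{Martin2}. The sets in \cite{Martin2} are invariant under double sign changes, which we do not assume. Finally, the translations on the planes $x_3=\pm2$ are well known; see \cite{BGS}, \cite[Proposition~7.1]{dCI} and \cite[Lemma~3.6]{MYY}. No result from these papers is assumed in our proof.

\medskip

Section~\ref{sec:sums} contains the lemma on coordinate sums. In Section~\ref{sec:bridges} we use it to locate the bridges, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}.

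\section{The coordinate sums}\label{sec:sums}

From now on, $q$ is a power of an odd prime $p$ and $k\in\FF_q\setminus\{4\}$. A set $S\subseteq X_{q,k}$ is \emph{invariant} under $m_i$ if $m_i(S)\subseteq S$, in which case the involution $m_i$ permutes $S$. A permutation of the coordinates is an automorphism of $G_{q,k}$ that permutes $m_1,m_2,m_3$ accordingly. Appeals to symmetry refer to this fact.

\begin{lemma}\label{lem:sum}
If $S\subseteq X_{q,k}$ is invariant under $m_i$ and $m_j$, where $i\neq j$, then
\[
\sum_{x\in S}x_i=\sum_{x\in S}x_j=0.
\]
\end{lemma}

\begin{proof}
By symmetry, let $(i,j)=(1,2)$. Both involutions preserve $x_3$, so after partitioning $S$ we may assume that $x_3$ has a constant value $t$ on $S$. Put $s_1\coloneqq\sum_{x\in S}x_1$ and $s_2\coloneqq\sum_{x\in S}x_2$. Since $m_1$ and $m_2$ permute $S$, the formulas \eqref{eq:vieta} give
\[
ts_2-s_1=s_1\qquad\text{and}\qquad ts_1-s_2=s_2.
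\]
If $t^2\neq4$, this linear system forces $s_1=s_2=0$.

Now let $t=2\varepsilon$ with $\varepsilon=\pm1$. Take $x\in S$ and put $d\coloneqq x_2-\varepsilon x_1$. Equation \eqref{eq:general} reads $d^2=k-4$, so $d\neq0$. Moreover,
\[
m_2m_1(x)=(2\varepsilon x_2-x_1,\;3x_2-2\varepsilon x_1,\;2\varepsilon)=x+2d\,(\varepsilon,1,0),
\]
and this point has the same value of $d$ as $x$. Hence the orbit of $x$ under $m_2m_1$ consists of the $p$ distinct points $x+2nd\,(\varepsilon,1,0)$ with $0\leq n<p$. Their sum is $px+p(p-1)d\,(\varepsilon,1,0)=0$. As $S$ is a disjoint union of such orbits, we again have $s_1=s_2=0$.
\end{proof}

\section{Locating the bridges}\label{sec:bridges}

The main step toward Theorem~\ref{thm:main} is the following.

\begin{proposition}\label{prop:bridge}
The endpoints of every bridge of $G_{q,k}$ are axial.
\end{proposition}

\subsection{Proof Overview}
Suppose that the edge from $u$ to $m_1(u)$ is a bridge, and let $A$ be the side containing $u$. The sum of $x_2$ over $A$ vanishes because $A$ is invariant under $m_2$ and $m_3$. Now slice $A$ according to the value of $x_3$. Each slice that avoids $u$ is invariant under $m_1$ and $m_2$ and contributes zero. The slice through $u$ must therefore contribute zero too, and two linear equations show that this requires $u_3=0$.

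\subsection{The Proof}
\begin{proof}[\bf Proof of Proposition~\ref{prop:bridge}]
Let $e=\{u,v\}$ be a bridge. By symmetry we may take $v=m_1(u)$, so that $u_1\neq v_1$. Let $A$ be the vertex set of the component of $G_{q,k}-e$ containing $u$. Then $v\notin A$, and $e$ is the only edge leaving $A$. Hence $A$ is invariant under $m_2$ and $m_3$, and $A\setminus\{u\}$ is invariant under $m_1$. Put
\[
B\coloneqq\{x\in A: x_3=u_3\},\qquad
s_1\coloneqq\sum_{x\in B}x_1,\qquad
s_2\coloneqq\sum_{x\in B}x_2.
\]
Since $m_1$ and $m_2$ preserve $x_3$ and $u\in B$, the set $A\setminus B$ is invariant under both of them. Lemma~\ref{lem:sum}, applied to $A$ with $m_2,m_3$ and to $A\setminus B$ with $m_1,m_2$, yields
\[
s_2=\sum_{x\in A}x_2-\sum_{x\in A\setminus B}x_2=0.
\]

Next, $m_1$ maps $B$ bijectively onto $(B\setminus\{u\})\cup\{v\}$, and $m_2$ permutes $B$. Summing the first coordinate of $m_1(x)$ and the second coordinate of $m_2(x)$ over $x\in B$, we obtain
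\begin{equation}\label{eq:slice}
u_3s_2-s_1=s_1-u_1+v_1
\qquad\text{and}\qquad
u_3s_1-s_2=s_2.
\end{equation}
As $s_2=0$, the first equation gives $2s_1=u_1-v_1\neq0$, and the second then gives $u_3=0$. Exchanging the roles of the second and third coordinates shows that $u_2=0$ as well. Thus $u=(u_1,0,0)$ and $v=(-u_1,0,0)$.
\end{proof}

For comparison with \cite{MYY}, note that when $u_3^2\neq4$, the equations \eqref{eq:slice} alone give
\[
s_2=\frac{u_3(2u_1-u_2u_3)}{4-u_3^2}.
\]
This is the value $W_1(u)$ of the second flow in \cite[Lemmas~3.7 and~3.8]{MYY}. That flow has poles at $x_1=\pm2$ and $x_3=\pm2$, so it is applied there only to a side that has first been shown to avoid them. The coordinate sums have no poles, and Lemma~\ref{lem:sum} holds on these planes too. This is why our argument applies directly to an arbitrary bridge.

\section{Proof of the main theorem}\label{sec:main}

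\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
(1) By symmetry, let the axial vertex be $(t,0,0)$. Then $t^2=k$ by \eqref{eq:general}. The points $(\pm t,0,0)$ are exchanged by $m_1$ and fixed by $m_2$ and $m_3$, so they make up all of $C$.

(2) By Proposition~\ref{prop:bridge}, $C$ has no bridge, so each of its non-loop edges lies on a cycle. If $C$ had a single vertex $x$, then Lemma~\ref{lem:sum} applied to $\{x\}$ would give $x=(0,0,0)$, which is axial. If $C$ had exactly two vertices, the edge between them would be a bridge. Hence $|V(C)|\geq3$.

We finish, as in \cite{MYY}, with the standard argument for graphs of degree at most three. Suppose that $C-w$ is disconnected for some vertex $w$. At most three edges join $w$ to $C-w$, and each component of $C-w$ receives at least one of them. Some component therefore receives exactly one, and that edge is a bridge of $C$, a contradiction. So $C$ is $2$-connected.
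\end{proof}

\section*{Declaration on the Use of AI}

This note, including its proof, was produced by an AI system.

\begin{thebibliography}{99}

\bibitem{Baragar}
A.~Baragar, \emph{The Markoff equation and equations of Hurwitz}, Ph.D. thesis, Brown University, 1991.

\bibitem{BGS}
J.~Bourgain, A.~Gamburd, and P.~Sarnak, \emph{Markoff surfaces and strong approximation: 1}, arXiv:1607.01530.

\bibitem{Brown}
C.~A.~Brown, \emph{An almost linear time algorithm testing whether the Markoff graph modulo $p$ is connected}, arXiv:2401.00630.

\bibitem{Chen}
W.~Y.~Chen, \emph{Nonabelian level structures, Nielsen equivalence, and Markoff triples}, Ann. of Math. (2) \textbf{199} (2024), 301--443.

\bibitem{dCI}
M.~de~Courcy-Ireland, \emph{Non-planarity of Markoff graphs mod $p$}, Comment. Math. Helv. (2024), doi:10.4171/CMH/566.

\bibitem{Eddy}
J.~Eddy, E.~Fuchs, M.~Litman, D.~Martin, and N.~Tripeny, \emph{Connectivity of Markoff mod-$p$ graphs and maximal divisors}, arXiv:2308.07579.

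\bibitem{Jabara}
E.~Jabara, \emph{Connectivity of Markoff graphs modulo primes}, arXiv:2612.36937.

\bibitem{MYY}
J.~Ma, M.~Yang, and Z.~Yang, \emph{Sharp vertex connectivity of Markoff graphs modulo $p$}, arXiv:2608.07880.

\bibitem{Markoff}
A.~Markoff, \emph{Sur les formes quadratiques binaires ind\'efinies}, Math. Ann. \textbf{15} (1879), 381--406, and \textbf{17} (1880), 379--399.

\bibitem{Martin1}
D.~E.~Martin, \emph{A new proof of Chen's theorem for Markoff graphs}, arXiv:2502.15960.

\bibitem{Martin2}
D.~E.~Martin, \emph{Markoff triples and Nielsen equivalence in $\mathrm{SL}_2(\FF_p)$}, arXiv:2510.07577.

\end{thebibliography}

\end{document}
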